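\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbf{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title{Fair Division and Left-Invariant Distances on Sol-Type Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Levitin (\textit{Groups Geom. Dyn.}, 2025) showed that two perpendicularly split left-invariant Riemannian distances on a higher-rank Sol-type group $G=\N\rtimes\R^k$ compare, up to an additive constant, in the same way as the norms they induce on $\R^k$. We give a short, self-contained proof. In place of curve surgery, we cut a geodesic into one interval for each root by the \textit{moving-knife procedure} of fair division, and make one detour in each interval. A further short argument removes the splitting hypothesis.
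\end{abstract}

\section{Introduction}

A connected Lie group carries many left-invariant Riemannian distances, and any two of them agree up to a multiplicative error. For some solvable groups much more is true: the distance is determined up to an \textit{additive} error by a small part of the metric. We study this phenomenon for the \textit{Sol-type groups} $G=\prod_{i=1}^n\N_i\rtimes\R^k$, in which $\R^k$ acts on each nilpotent group $\N_i$ through a one-parameter group of dilations (Definition \ref{Def:SolType}). Call two distances $d_1$ and $d_2$ on $G$ \textit{roughly similar} if $d_2-\lambda d_1$ is bounded for some $\lambda>0$, and \textit{roughly isometric} if one can take $\lambda=1$.

When $k=1$, Le Donne--Pallier--Xie proved that any two left-invariant Riemannian distances are roughly similar \cite{LDPX}. Levitin found the corresponding statement in higher rank for the \textit{perpendicularly split} metrics, those for which some subgroup lifting $\R^k$ is perpendicular to $\prod_i\N_i$ \cite[Theorem 1.2]{Levitin}. Our purpose is to give a simple proof of his theorem.

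\begin{thm}[Main Theorem]\label{Main}
Let $g_1$ and $g_2$ be perpendicularly split left-invariant Riemannian metrics on a Sol-type group $G$ of rank $k$, with distances $d_1$, $d_2$ and induced norms $|\cdot|_1$, $|\cdot|_2$ on $\R^k$. Let $\lambda_1$ and $\lambda_k$ be the maximum and minimum of $|v|_2/|v|_1$ over $v\ne0$. Then, for some $C>0$,
\[\lambda_kd_1-C\le d_2\le\lambda_1d_1+C.\]
\end{thm}

The proof in \cite{Levitin}, which is the only earlier one we know of, attaches $n$ half-spaces of $\R^k$ to a pair of points. It then alters the projection of a geodesic, at bounded cost, so that it visits them all. The difficulty is that the $n$ alterations compete for the same parts of the curve. Levitin resolves this by slicing the geodesic according to its depth below a half-space, estimating the length of a slice parallel to the boundary, building a family of $n^2$ possible surgeries, and choosing compatible surgeries afresh for each successive half-space.

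We reverse the order. The half-spaces are defined so that each gives a measure on the geodesic, all of the same total mass. We then divide the geodesic fairly among these $n$ measures \textit{before} altering it. Each half-space receives its own interval, and a single reflection shows that it can be visited from there. The argument needs no slicing, no surgery families and no hyperbolic geometry, and it treats all derivations and all ranks $k\ge1$ alike.

The splitting hypothesis enters our proof only through one estimate, for the length of elements of $\R^k$. That estimate turns out to hold for every metric, which gives the following extension. To our knowledge it is new for $k\ge2$.

\begin{thm}\label{AllMetrics}
Theorem \ref{Main} holds for all left-invariant Riemannian metrics $g_1$ and $g_2$ on $G$, perpendicularly split or not.
\end{thm}

Several ingredients are borrowed. The strategy of comparing metrics along half-space visiting box paths is Levitin's, building on \cite{LDPX}. So is the observation that a detour of height $r$ has bounded cost when spread over a length $r^2$ \cite[Section 6]{Levitin}; Lemma \ref{Detour} is a version of it, proved by Heron's reflection argument. Factorizations like the one in Theorem \ref{BoxWords}, but with a multiplicative loss of length, are used by Cornulier--Tessera \cite{CT}, following Gromov. Lemma \ref{Knife} is the moving-knife procedure of Dubins--Spanier \cite{DS}, which goes back to Banach and Knaster. Lemma \ref{Conjugate} is a case of the classical conjugacy of Cartan subalgebras of a solvable Lie algebra. We prove all of these statements in the form we need.

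\subsection*{Outline of the paper}

Section \ref{sec:Prelim} contains the definitions and one length estimate. In Section \ref{sec:Splittings} we show that all splittings are conjugate. In Section \ref{sec:Comparing} we state that every element of $G$ is given by an efficient \textit{box word}, and deduce the main theorem. Section \ref{sec:Euclidean} proves two elementary lemmas, and Section \ref{sec:Existence} uses them to construct the box words, which completes the proof of Theorem \ref{Main}. Section \ref{sec:Nonsplit} is needed only for Theorem \ref{AllMetrics}.

\section{Preliminaries}\label{sec:Prelim}

\subsection*{Sol-type groups and their metrics}

\begin{Def}\label{Def:SolType}
For $1\le i\le n$, let $\N_i$ be a nontrivial simply connected nilpotent Lie group with Lie algebra $\mathfrak n_i$. Let $D_i$ be a derivation of $\mathfrak n_i$ whose eigenvalues have positive real parts, and let $\alpha_i$ be a nonzero linear form on $\R^k$, called a \textit{root}. Put $\N=\prod_i\N_i$. For $v\in\R^k$, let $\varphi_v$ be the automorphism of $\N$ whose derivative on each $\mathfrak n_i$ is $e^{\alpha_i(v)D_i}$. Then $G=\N\rtimes_\varphi\R^k$ is a \textit{Sol-type group} of \textit{rank} $k$.
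\end{Def}

After rescaling $D_i$ and $\alpha_i$, we assume that the least real part of an eigenvalue of $D_i$ is $1$. Write $q:G\to\R^k$ for the quotient map and $s:\R^k\to G$ for the standard inclusion. Each element of $G$ is uniquely of the form $h\,s(v)$, where $h=h_1\cdots h_n$ has commuting factors $h_i\in\N_i$, and $s(v)\,h\,s(-v)=\varphi_v(h)$.

\begin{Def}
Let $g$ be a left-invariant Riemannian metric on $G$. Each $v\in\R^k$ has a unique lift $X_v$ to the Lie algebra $\mathfrak g$ that is perpendicular to $\mathfrak n=\bigoplus_i\mathfrak n_i$. The \textit{induced norm} on $\R^k$ is the Euclidean norm $|v|=\lVert X_v\rVert_g$. A \textit{splitting} is a Lie group homomorphism $\sigma:\R^k\to G$ with $q\circ\sigma=\mathrm{id}$, and $g$ is \textit{perpendicularly split} if some splitting has derivative $v\mapsto X_v$.
\end{Def}

We write $d$ for the distance of $g$. Since $X_v$ is the shortest lift of $v$, the map $q$ is $1$-Lipschitz. By left-invariance, $d(1,xy)\le d(1,x)+d(1,y)$ and $d(1,x^{-1})=d(1,x)$.

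\begin{rk}
The condition $\alpha_i\ne0$ is the assumption in \cite{Levitin} that $\R^k$ contracts each $\N_i$. The numbers $\lambda_1$ and $\lambda_k$ are called there the top and bottom eigenvalues of the change of metric. They are used there, as here, as the extreme factors by which lengths are stretched.
\end{rk}

\subsection*{Lengths in the nilpotent factors}

Fix an inner product on each $\mathfrak n_i$. It gives a complete left-invariant Riemannian metric on $\N_i$, and we let $\ell_i(h)$ be the distance from $1$ to $h$ in $\N_i$. The sets
\[B_R=\{h\in\N:\ell_i(h_i)\le R\text{ for all }i\}\]
are compact. Let $E_i(t)$ be the operator norm of $e^{tD_i}$. Then $E_i(t+t')\le E_i(t)E_i(t')$, and there is a constant $M$ such that, for all $i$,
\begin{equation}\label{eq:E}
E_i(t)\ge e^t\quad\text{for all }t,\qquad\qquad E_i(t)\le Me^{t/2}\quad\text{for }t\le0.
\end{equation}
Indeed, $e^{tD_i}$ has an eigenvalue of modulus $e^t$, and its entries are linear combinations of functions $t^me^{\mu t}$ with $\operatorname{Re}\mu\ge1$.

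\begin{lemma}\label{Drift}
For each left-invariant Riemannian metric $g$ there is a constant $P$ with the following property. If $\gamma(t)=h(t)\,s(p(t))$, $0\le t\le L$, is a smooth path with $\gamma(0)=1$, then for all $i$ and all $z\in\R^k$,
\[\ell_i\big(\varphi_{-z}(h_i(L))\big)\le P\int_0^LE_i\big(\alpha_i(p(t)-z)\big)\,\lVert\gamma'(t)\rVert_g\,dt.\]
\end{lemma}

\begin{proof}
Let $P$ bound the norms of the coordinate projections from $\mathfrak g=\bigoplus_j\mathfrak n_j\oplus\R^k$ to the $\mathfrak n_i$. The $\mathfrak n_i$-coordinate of $\gamma^{-1}\gamma'$ is $\omega_i=e^{-\alpha_i(p)D_i}(h_i^{-1}h_i')$, so $\lVert\omega_i\rVert\le P\lVert\gamma'\rVert_g$. The path $\varphi_{-z}(h_i(t))$ in $\N_i$ starts at $1$, and its velocity, left-translated to the identity, is $e^{\alpha_i(p(t)-z)D_i}\omega_i(t)$. Its length is therefore at most the right-hand side.
\end{proof}

\section{Properties of splittings}\label{sec:Splittings}

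Different metrics may be perpendicular to different splittings. The next lemma lets us work with $s$ throughout.

\begin{lemma}\label{Conjugate}
For every splitting $\sigma$ there is a $u\in\N$ such that $s(v)=u^{-1}\sigma(v)u$ for all $v$.
\end{lemma}

\begin{proof}
The group $G$ acts on $\N_i$ by $(h\,s(v))\cdot y=h_i\varphi_v(y)$, and this map is $E_i(\alpha_i(v))$-Lipschitz in $y$. By \eqref{eq:E}, some element of $\sigma(\R^k)$ acts as a contraction, and so has a unique fixed point $u_i$. As $\sigma(\R^k)$ is abelian, all its elements fix $u_i$. Put $u=u_1\cdots u_n$. Then $u^{-1}\sigma(v)u$ fixes the identity of every $\N_i$. Hence its $\N$-coordinate is trivial, and it equals $s(v)$.
\end{proof}

\begin{cor}\label{SplitFlat}
If $g$ is perpendicularly split, there is a $C_0$ such that $d(1,s(v))\le|v|+C_0$ for all $v$.
\end{cor}

\begin{proof}
If $\sigma$ is the perpendicular splitting, the path $\sigma(tv)$, $0\le t\le1$, has length $|v|$. Take $C_0=2d(1,u)$.
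\end{proof}

\section{Comparing lengths of box words}\label{sec:Comparing}

A \textit{box word} is a product $s(v_0)\,y_1\,s(v_1)\cdots y_n\,s(v_n)$ with $v_j\in\R^k$ and $y_j\in\N$. It is the algebraic counterpart of a box path in \cite{Levitin}. The substance of the main theorem is the following statement, which we prove in Section \ref{sec:Existence}.

\begin{thm}\label{BoxWords}
Let $g$ be any left-invariant Riemannian metric on $G$. There is an $R$ such that every $x\in G$ can be written as
\[x=s(v_0)\,y_1\,s(v_1)\cdots y_n\,s(v_n),\qquad\text{with }y_j\in B_R\text{ and }\sum_{j=0}^n|v_j|\le d(1,x)+2n.\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}, given Theorem \ref{BoxWords}]
Write $x$ as a box word using Theorem \ref{BoxWords} for $g_1$. Let $C_0$ be the constant of Corollary \ref{SplitFlat} for $g_2$, and let $C_1$ be the maximum of $d_2(1,\cdot)$ on $B_R$. Then
\[d_2(1,x)\le\sum_{j=0}^n\big(|v_j|_2+C_0\big)+nC_1\le\lambda_1\big(d_1(1,x)+2n\big)+(n+1)C_0+nC_1.\]
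By left-invariance, $d_2\le\lambda_1d_1+C$. Exchanging the metrics gives $d_1\le\lambda_k^{-1}d_2+C'$, which is the lower bound.
\end{proof}

\section{Detours in Euclidean space}\label{sec:Euclidean}

Our first lemma says that a path can be diverted cheaply into a half-space, unless it recedes from that half-space at a definite rate.

\begin{lemma}\label{Detour}
Let $p:[a,b]\to\E^k$ be a $1$-Lipschitz path in Euclidean space, $\mathcal H$ a closed half-space, and $\delta(t)$ the distance from $p(t)$ to $\mathcal H$. Let $t_*$ minimize $\delta$. Then either $\delta(t)>\sqrt{|t-t_*|}$ for all $t\in[a,b]$, or there is a point $z\in\mathcal H$ with
\[|p(a)-z|+|z-p(b)|\le b-a+2.\]
\end{lemma}

\begin{proof}
If $p$ meets $\mathcal H$, take $z$ on $p$. Suppose that it does not, and that $\delta(t)^2\le\tau:=|t-t_*|$ for some $t$. The segment from $p(t_*)$ to the mirror image of $p(t)$ in $\partial\mathcal H$ crosses $\partial\mathcal H$ at a point $z$. Its length is
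\[|p(t_*)-z|+|z-p(t)|=\sqrt{|p(t_*)-p(t)|^2+4\delta(t_*)\delta(t)}\le\sqrt{\tau^2+4\tau}\le\tau+2.\]
Replace the part of $p$ between the times $t_*$ and $t$ by the broken line through $z$. The result is a path from $p(a)$ to $p(b)$ through $z$ of length at most $(b-a-\tau)+(\tau+2)$.
\end{proof}

The second lemma will keep the detours for different roots apart.

\begin{lemma}[Moving knife]\label{Knife}
Let $K>0$, and let $f_1,\dots,f_n$ be positive continuous functions on $[a,b]$, each with integral at least $nK$. After renumbering the functions, there are times $a=t_0<t_1<\dots<t_n=b$ such that $\int_{t_{i-1}}^{t_i}f_i\ge K$ for every $i$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n>1$, let $t_1$ be the first time $t$ at which one of the integrals $\int_a^tf_i$ reaches $K$, and give that function the number $1$. Each of the others has integral at least $(n-1)K$ on $[t_1,b]$, so we conclude by induction.
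\end{proof}

\section{Existence of efficient box words}\label{sec:Existence}

\begin{proof}[Proof of Theorem \ref{BoxWords}]
Give $\R^k$ the induced norm, and let $|\alpha_i|>0$ be the dual norm of $\alpha_i$. Fix a constant $K$, independent of $x$, such that
\begin{equation}\label{eq:K}
K>M\int_{-\infty}^{\infty}e^{-|\alpha_i|\sqrt{|t|}/2}\,dt\qquad\text{for all }i.
\end{equation}
We may assume that $L=d(1,x)>0$. Let $\gamma(t)=h(t)\,s(p(t))$, $0\le t\le L$, be a unit-speed geodesic from $1$ to $x$. Its projection $p=q\circ\gamma$ is $1$-Lipschitz.

\medskip\noindent\textit{The half-spaces.} By \eqref{eq:E}, the continuous function $H\mapsto\int_0^LE_i(\alpha_i(p(t))-H)\,dt$ tends to $\infty$ as $H\to-\infty$ and to $0$ as $H\to\infty$. So we can choose $H_i$ such that
\[f_i(t)=E_i\big(\alpha_i(p(t))-H_i\big)\qquad\text{satisfies}\qquad\int_0^Lf_i=nK.\]
Put $\mathcal H_i=\{\alpha_i\ge H_i\}$. By Lemma \ref{Knife}, after renumbering the commuting factors $\N_i$, there are times $0=t_0<\dots<t_n=L$ with $\int_{t_{i-1}}^{t_i}f_i\ge K$.

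\medskip\noindent\textit{The detours.} Apply Lemma \ref{Detour} to $\mathcal H_i$ and the restriction of $p$ to $[t_{i-1},t_i]$. Under its first alternative we would have $\alpha_i(p(t))-H_i<-|\alpha_i|\sqrt{|t-t_*|}$ on this interval. Then \eqref{eq:E} and \eqref{eq:K} would give $\int_{t_{i-1}}^{t_i}f_i<K$, a contradiction. Hence there is a point $z_i\in\mathcal H_i$ with
\[|p(t_{i-1})-z_i|+|z_i-p(t_i)|\le t_i-t_{i-1}+2.\]
Put $z_0=p(0)=0$, $z_{n+1}=p(L)$ and $v_j=z_{j+1}-z_j$. Summing over $i$ and using the triangle inequality gives $\sum_{j=0}^n|v_j|\le L+2n$.

\medskip\noindent\textit{The word.} Let $y_i=\varphi_{-z_i}(h_i(L))\in\N_i$, so that $h_i(L)=s(z_i)\,y_i\,s(-z_i)$. Then
\[x=h_1(L)\cdots h_n(L)\,s(z_{n+1})=s(v_0)\,y_1\,s(v_1)\cdots y_n\,s(v_n).\]
Since $\alpha_i(z_i)\ge H_i$, we have
\[E_i\big(\alpha_i(p(t)-z_i)\big)\le f_i(t)\,E_i\big(H_i-\alpha_i(z_i)\big)\le Mf_i(t).\]
Lemma \ref{Drift} now gives $\ell_i(y_i)\le PMnK$, and we take $R=PMnK$.
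\end{proof}

This completes the proof of the main theorem.

\section{Metrics without a perpendicular splitting}\label{sec:Nonsplit}

The splitting hypothesis was used only in Corollary \ref{SplitFlat}. Theorem \ref{AllMetrics} therefore follows from the argument of Section \ref{sec:Comparing}, with the next proposition in place of that corollary.

\begin{prop}\label{GeneralFlat}
For every left-invariant Riemannian metric $g$ on $G$ there is a $C_0$ such that $d(1,s(v))\le|v|+C_0$ for all $v$.
\end{prop}

If we lift the segment from $0$ to $v$ perpendicularly to the cosets of $\N$, the lift drifts in $\N$ and may end far from $s(v)$. We will bend the segment logarithmically at both ends, which makes the drift bounded.

\begin{proof}
The complement of $\bigcup_i\ker\alpha_i$ has finitely many components, which are open cones. Choose in each a vector $w$ with $|\alpha_i(w)|\ge4$ for all $i$. Let $W$ be the set of chosen vectors, and let $A$ be the largest of the numbers $|\alpha_i(w)|$ for $w\in W$. Call $v\ne0$ \textit{regular} if $|\alpha_i(v)|\ge2A\log(1+|v|)$ for all $i$.

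\medskip\noindent\textit{Regular vectors.} Let $v$ be regular, let $L=|v|$, and let $w\in W$ lie in the same cone as $v$. The function $\psi(t)=\frac1{1+t}+\frac1{1+L-t}$ on $[0,L]$ has mean $\bar\psi=2\log(1+L)/L$, and satisfies $0<\psi\le2$ and $\int_0^L\psi^2\le4$. Define a path $p$ from $0$ to $v$ by
\[p'(t)=v/L+(\psi(t)-\bar\psi)\,w,\qquad0\le t\le L.\]
Its speed is at most $1+2|w|$. Because $\psi-\bar\psi$ has mean zero, its length is at most
\[\frac12\int_0^L\big(1+|p'|^2\big)=L+\frac{|w|^2}2\int_0^L(\psi-\bar\psi)^2\le L+2|w|^2.\]
Let $\epsilon_i$ be the common sign of $\alpha_i(v)$ and $\alpha_i(w)$. Regularity gives $|\alpha_i(v)|/L\ge\bar\psi\,|\alpha_i(w)|$, so $\epsilon_i\alpha_i(p')\ge4\psi$. Integrating,
\[\alpha_i(p(t))\le-4\log(1+t)\ \text{ if }\epsilon_i=-1,\qquad\alpha_i(p(t)-v)\le-4\log(1+L-t)\ \text{ if }\epsilon_i=1.\]

Let $\gamma$ solve $\gamma^{-1}\gamma'=X_{p'}$ with $\gamma(0)=1$. It has the form $\gamma(t)=h(t)\,s(p(t))$ and the same speed as $p$. Apply Lemma \ref{Drift} with $z=0$ if $\epsilon_i=-1$, and with $z=v$ if $\epsilon_i=1$. In either case \eqref{eq:E} gives $\int_0^LE_i(\alpha_i(p(t)-z))\,dt\le M\int_0^\infty(1+t)^{-2}\,dt=M$. So the elements
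\[y_-=\prod_{\epsilon_i=-1}h_i(L),\qquad y_+=\prod_{\epsilon_i=1}\varphi_{-v}(h_i(L))\]
lie in $B_R$, where $R=PM(1+2\max_W|w|)$. Since $\gamma(L)=y_-\,s(v)\,y_+$ and $d(1,\gamma(L))\le L+2|w|^2$, we get $d(1,s(v))\le|v|+C_1$ with $C_1$ independent of the regular vector $v$.

\medskip\noindent\textit{Arbitrary vectors.} By compactness we may assume that $L=|v|$ is large. Fix $w\in W$, and consider
\[v_\pm=v/2\pm m\sqrt L\,w,\qquad m\in\{0,1,\dots,2n\}.\]
Each of the $2n$ inequalities $|\alpha_i(v_\pm)|\ge\sqrt L$ fails for at most one $m$, because $\alpha_i(v_\pm)$ moves in equal steps of size at least $4\sqrt L$. Choose $m$ so that they all hold. Then
\[|v_+|+|v_-|\le\sqrt{2|v_+|^2+2|v_-|^2}=\sqrt{L^2+4m^2L|w|^2}\le L+8n^2|w|^2.\]
Thus $v_+$ and $v_-$ are regular as soon as $\sqrt L\ge2A\log(1+L+8n^2|w|^2)$. As $s(v)=s(v_+)s(v_-)$, we conclude that $d(1,s(v))\le L+8n^2|w|^2+2C_1$.
\end{proof}

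\begin{rk}
Since $q$ is $1$-Lipschitz, $|v|\le d(1,s(v))\le|v|+C_0$. So the factors $\lambda_1$ and $\lambda_k$ are optimal, and two distances are roughly similar exactly when their induced norms are proportional. Every Euclidean norm on $\R^k$ is induced by some metric. Hence $SL_k(\R)/SO_k(\R)$ parameterizes the rough similarity classes of all left-invariant Riemannian distances on $G$, as was shown for the split ones in \cite[Theorem 1.3]{Levitin}.
\end{rk}

\end{document}
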